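\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{finitecor}{Corollary \ref{cor:finite}}
\newtheorem*{alltheorem}{Theorem \ref{thm:all}}
\newtheorem*{flatcor}{Corollary \ref{cor:flat}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\spin}{\mathfrak s}

\title[2-knots with finite commutator subgroup]{2-knots with finite commutator subgroup: A five-dimensional construction}
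\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every 2-knot group with finite commutator subgroup is the group of a smooth fibered 2-knot in the standard 4-sphere. The cases that had remained open since 1980 have commutator subgroup $Q_8\times\Z/n$. We settle them by showing that the associated homotopy 4-spheres are all standard. The proof exchanges one 5-dimensional 2-handle for another geometrically, after which the remaining handles can be treated algebraically.
\end{abstract}

\maketitle

\section{Introduction}

In 1977, Hillman \cite{Hil77} determined which finite groups can be the commutator subgroup of a 2-knot group. Yoshikawa \cite{Yos80} then realized his list by twist spun knots, with the exception of one infinite family: the products $Q_8\times\Z/n$, where $Q_8$ is the quaternion group and $n>1$ is odd. These were realized only by fibered knots in \emph{homotopy} 4-spheres. Freedman's theorem \cite{Fre82} turns such knots into locally flat knots in $S^4$, but it has remained open whether all of these groups occur for smooth knots in the standard 4-sphere (see \cite{Ter90} and \cite[Chapter 15]{Hil02}).

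Kanenobu \cite{Kan88} and Teragaito \cite{Ter89,Ter90} found deform spun knots which answer the question for $n=3,5,11,13,19,21,27$, and Jab\l onowski \cite{Jab26} recently treated $n=7$. To our knowledge, these are the only cases that were known. Here we give a single construction for all $n$.

\begin{maintheorem}
For every odd $n\geq1$, there is a smooth fibered 2-knot in the standard 4-sphere whose group has commutator subgroup $Q_8\times\Z/n$. Its closed fiber is the prism manifold $S^3/(Q_8\times\Z/n)$.
\end{maintheorem}

This completes the smooth realization of Hillman's list.

\begin{finitecor}
Every 2-knot group with finite commutator subgroup is the group of a smooth fibered 2-knot in the standard 4-sphere.
\end{finitecor}

The homotopy 4-spheres in question are obtained by surgery on a circle in a mapping torus. They are the analogues, for a prism manifold, of the Cappell--Shaneson spheres \cite{CS76}. We show that none of them is exotic, whichever circle and framing are used.

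\begin{alltheorem}
Suppose that a smooth homotopy 4-sphere $\Sigma$ contains a fibered 2-knot whose closed fiber has fundamental group $Q_8\times\Z/n$, with $n$ odd. Then $\Sigma$ is diffeomorphic to $S^4$.
\end{alltheorem}

Our construction starts from any two-bridge link. The Whitehead link gives the results above. A second link gives the flat 2-knot group $G(-)$, for which we know of no earlier smooth realization in $S^4$.

\begin{flatcor}
The group $G(-)$, and hence every virtually abelian 2-knot group, is the group of a smooth fibered 2-knot in the standard 4-sphere.
\end{flatcor}

The strategy has a parallel in the work of Gabai, Naylor and Schwartz \cite{GNS} on doubles of Gluck twists. They pass to a 5-dimensional handlebody and make a geometric modification in the level set between its 2- and 3-handles, taking care that what remains can still be cancelled by algebra. Our proof divides in a similar way. Where they use a Whitney move, we use the splitting of a round handle into a 2-handle and a 3-handle, due to Asimov \cite{Asi75} and applied to torus surgery by Baykur and Sunukjian \cite{BS13}. Our homotopy sphere is the level set between these two handles, so no doubling is needed. Viewed from the other side, it is the top of a cobordism in which a 1-handle cancels, and in which the last 2-handle is determined by a conjugacy class in a metacyclic group. The round handle step is closely related to Plotnick's use of Montesinos twins \cite{Plo84}.

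\subsection*{Organization}
Section \ref{sec:def} introduces a family of 4-manifolds $N(L;p,q)$, each containing a preferred circle. Section \ref{sec:5d} contains the two 5-dimensional lemmas. In Section \ref{sec:main} we show that surgery on the preferred circle always gives $S^4$, and deduce Theorem \ref{thm:main}. The remaining results, and a question, are in Section \ref{sec:app}.

\section{Circle surgery and two-bridge links}\label{sec:def}

\subsection{Surgery on circles}

Manifolds are smooth and orientable, and $\nu(\cdot)$ denotes a tubular neighborhood. We write $S^1=\R/\Z$, and use additive notation for homology classes.

A circle $\gamma$ in a closed 4-manifold $N$ has two normal framings. Given one of them, attach a 5-dimensional 2-handle to $N\times I$ along $\gamma\times\{1\}$. The new upper boundary $N_\gamma$ is the result of \bit{surgery on $\gamma$}. We will use the following standard facts.
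\begin{enumerate}
\item Freely homotopic circles in a 4-manifold are isotopic.
\item $H_1(N_\gamma)=H_1(N)/[\gamma]$.
\item The belt sphere $S_\gamma\subset N_\gamma$ has exterior $N-\nu(\gamma)$, so its group is $\pi_1(N)$.
\item Changing the framing changes $N_\gamma$ by the Gluck twist \cite{Glu62} along $S_\gamma$.
\end{enumerate}

A 2-knot is \bit{fibered} if the projection $S^1\times S^2\to S^1$ of the boundary of its exterior extends to a fibration of the exterior. Capping the fiber with a ball gives the \bit{closed fiber}.

\begin{lemma}\label{lem:fiber}
Let $N$ be a closed connected 4-manifold with a circle action. Suppose that $H_1(N)\cong\Z$ is generated by a circle $\gamma$, and that the orbits represent $d[\gamma]$ with $d\neq0$. Then $N$ fibers over $S^1$, with monodromy given by the action of $1/d\in S^1$. The fiber $M$ is connected, $\pi_1(M)$ is the commutator subgroup of $\pi_1(N)$, and $S_\gamma$ is fibered with closed fiber $M$.
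\end{lemma}

\begin{proof}
By averaging, choose an invariant closed 1-form with integral 1 over $\gamma$. Its value on the vector field generating the action is constant, and therefore equal to $d$. Integrating the form gives a map $F\colon N\to S^1$ with $F(\theta\cdot y)=F(y)+d\theta$. This is a fibration with the stated monodromy. It induces an isomorphism on $H_1$, which gives the assertions about $M$. Since $M$ is connected, $\gamma$ is homotopic, hence isotopic, to a section.
\end{proof}

If $v$ is a primitive class in the first homology of a boundary 3-torus, we \bit{fill along $v$} by attaching $T^2\times D^2$ with a linear map taking $\pt\times\partial D^2$ to $v$. The result depends only on $\pm v$, and translations of the 3-torus extend over the filling.

\subsection{The manifolds $N(L;p,q)$}

Let $L=K_1\cup K_2$ be an oriented two-bridge link. Thus $S^3$ is a union of two balls $B$ and $B^*$, each meeting $L$ in a trivial tangle with one arc from each component. Let $E$ be the exterior of $L$ and $\lambda$ its linking number. Write $m_1,m_2$ for the positive meridians, $\ell$ for the Seifert longitude of $K_2$, and $h$ for the class of $\pt\times S^1$ in $E\times S^1$.

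\begin{definition}\label{def:N}
Let $p$ and $q$ be integers for which $p+q\lambda=2r+1$ is odd. The closed manifold
\[
N(L;p,q)=(E\times S^1)\cup T_1\cup T_2
\]
is obtained by filling the two boundary components of $E\times S^1$ along
\[
2m_1+h\qquad\text{and}\qquad \kappa=p\,m_2+q\,\ell+r\,h,
\]
respectively. Here $T_1$ and $T_2$ are the two copies of $T^2\times D^2$.
\end{definition}

Put $x=\ell-\lambda m_2$ and $\beta=2m_2+h$. Then $(m_2,x,\beta)$ is a basis for $H_1(\partial T_2)$, and
\begin{equation}\label{eq:kappa}
\kappa=m_2+q\,x+r\,\beta.
\end{equation}
In particular $\kappa$ is primitive. Rotation of the $S^1$ factor extends to a circle action on $N(L;p,q)$.

Identify $B$ with $D^2\times[-1,1]$ so that $L\cap B$ consists of two vertical segments, with $K_1$ running upward and $K_2$ running downward. Let $D=D^2\times\{0\}$, and orient $\gamma_0=\partial D$ to link $K_1$ positively.

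\begin{definition}
The \bit{preferred circle} in $N(L;p,q)$ is $\gamma=\gamma_0\times\pt$. Its \bit{disk framing} consists of the Seifert framing of $\gamma_0$ in $S^3$, together with the $S^1$ direction.
\end{definition}

The group $\pi_1(B-L)$ is freely generated by positive meridians $a$ of $K_1$ and $b$ of $K_2$ for which $\gamma_0$ represents $ab^{-1}$. By a theorem of Nielsen, any two bases of this free group consisting of a conjugate of $a$ and a conjugate of $b$ are simultaneously conjugate. So the free homotopy class of $\gamma$ does not depend on the coordinates chosen on $B$.

\begin{lemma}\label{lem:homology}
The manifold $N=N(L;p,q)$ is a homology $S^1\times S^3$, and in particular is spin. The class $[\gamma]$ generates $H_1(N)$, and $h=-2p[\gamma]$.
\end{lemma}

\begin{proof}
The group $H_1(N)$ is generated by $m_1,m_2,h$, subject to $2m_1+h=0$ and $pm_2+q\lambda m_1+rh=0$. After eliminating $h$, the remaining relation reads $m_1=p(m_1-m_2)$. Thus $H_1(N)$ is infinite cyclic, generated by $[\gamma]=m_1-m_2$, and $h=-2p[\gamma]$. Since $\chi(N)=0$, duality gives $H_2(N)=0$.
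\end{proof}

\subsection{Changing the framing}

The main argument will apply directly only to the disk framing. The other framing is reached by reversing one component of the link.

\begin{lemma}\label{lem:framing}
Let $\overline L$ be obtained from $L$ by reversing $K_1$, and let $\overline\gamma\subset N(\overline L;p,q)$ be the preferred circle, defined using the same ball $B$. There is a diffeomorphism $N(\overline L;p,q)\to N(L;p,q)$ taking $\overline\gamma$ to $\gamma$, and taking the disk framing of $\overline\gamma$ to the framing of $\gamma$ which is \emph{not} the disk framing.
\end{lemma}

\begin{proof}
Choose $f\colon E\to S^1$ of degree 1 on $m_1$ and degree 0 on $m_2$, hence of degree $\lambda$ on $\ell$. Define $\Psi(y,\theta)=(y,\theta+f(y))$ on $E\times S^1$. The filling classes for $\overline L$ are $-2m_1+h$ and $pm_2+q\ell+(r-q\lambda)h$, and $\Psi$ sends them to $-(2m_1+h)$ and $\kappa$. So $\Psi$ extends to a diffeomorphism $N(\overline L;p,q)\to N=N(L;p,q)$.

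The circle $\overline\gamma$ represents $a^{-1}b^{-1}$, so $\Psi(\overline\gamma)$ represents $a^{-1}h^{-1}b^{-1}$. This equals $ab^{-1}$, because $a^2h=1$ in $\pi_1(N)$. Hence $\Psi(\overline\gamma)$ is isotopic to $\gamma$. To compare framings, fix a spin structure $\spin$ on $N$. It suffices to show that $\spin$ extends over exactly one of the two 2-handles attached along $\gamma$ and $\Psi(\overline\gamma)$, with the framings in question.

Let $\spin_0$ be the spin structure on $S^3\times S^1$ given by a parallelization of $S^3$ together with $\partial/\partial\theta$. On $E\times S^1$, write $\spin=\spin_0+\phi$ with $\phi\in H^1(E\times S^1;\Z/2)$. We claim that $\phi(h)=1$. Along $\partial T_1$, let $\spin_1$ be given by a translation invariant parallelization together with the normal vector. The structure $\spin_1+\sigma$ extends over $T_1$ only if $\sigma(2m_1+h)=1$, that is, only if $\sigma(h)=1$. The parallelizations defining $\spin_0$ and $\spin_1$ are both invariant under the circle action, so $\spin_0-\spin_1$ vanishes on $h$. The claim follows.

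Each of $\gamma$ and $\overline\gamma$, with its disk framing, bounds a framed disk in $S^3\times S^1$. So $\spin_0$ extends over a 2-handle attached along either one. Also $\Psi^*\spin_0=\spin_0$ on $E\times S^1$, since the derivative of $\Psi$ is triangular and unipotent in the chosen parallelization. Therefore $\spin$ extends over the handle on $\gamma$ exactly when $\phi(m_1-m_2)=0$, and over the handle on $\Psi(\overline\gamma)$ exactly when $\phi(-m_1-m_2-h)=0$. As $\phi(h)=1$, exactly one of these holds.
\end{proof}

\section{Five-dimensional handles}\label{sec:5d}

\subsection{Exchanging a 2-handle across a 2/3-pair}

Suppose that a closed 4-manifold $N$ contains $F\times S^1$, where $F$ is a 3-manifold, and let $\gamma_0$ be a framed knot in the interior of $F$. Let $F'$ be the result of the corresponding Dehn surgery, and let $\gamma_0'\subset F'$ be the core of the new solid torus. Define $N'$ by replacing $F\times S^1$ with $F'\times S^1$.

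\begin{lemma}[cf.\ \cite{Asi75,BS13}]\label{lem:exchange}
Frame $\gamma=\gamma_0\times\pt$ by the framing of $\gamma_0$ and the $S^1$ direction. Then $N_\gamma\cong N'_{\gamma'}$, where $\gamma'=\gamma_0'\times\pt$ carries a suitable framing.
\end{lemma}

\begin{proof}
Let $H=D^2\times D^2$ be the 4-dimensional 2-handle determined by $\gamma_0$, with $\partial_-H=\nu(\gamma_0)$ and $\partial_+H=\nu(\gamma_0')$. Attaching $H\times S^1$ to $N\times I$ along $\partial_-H\times S^1$ gives a cobordism from $N$ to $N'$. Write $S^1$ as a union of two arcs $I_0$ and $I_1$. Then $H\times I_0$ is a 5-dimensional 2-handle attached along $\gamma$, and $H\times I_1$ is a 3-handle. The level set between them is
\[
N_\gamma=\bigl(N-\nu(\gamma_0)\times S^1\bigr)\cup(\partial_-H\times I_1)\cup(H\times\partial I_0)\cup(\partial_+H\times I_0).
\]
This expression is unchanged when we interchange $\partial_-H$ with $\partial_+H$ and $I_0$ with $I_1$. So it is also the level set obtained by attaching $H\times I_1$ to $N'\times I$, as a 2-handle along $\gamma'$.
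\end{proof}

\subsection{Cancelling a 1/2-pair}

The next lemma needs only a homotopy class as input. This is where the fifth dimension lets algebra replace geometry.

\begin{lemma}\label{lem:cancel}
Let $Y$ be the exterior of a circle in a closed connected 4-manifold $P$, and let $R$ be the exterior of a circle in $S^1\times S^3$. Let $N'=Y\cup R$ be formed using any diffeomorphism of the boundaries, with a base point on the common boundary. Suppose that a framed circle $\gamma'\subset N'$ represents a conjugate of $xg$, where $x$ generates $\pi_1(R)\cong\Z$ and $g\in\pi_1(Y)$. Then $N'_{\gamma'}\cong P_\delta$ for some framed circle $\delta\subset P$.
\end{lemma}

\begin{proof}
Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ \cite{Glu62,LP72}. We can therefore join $P\times I$ to $S^1\times B^4$ by a copy of $S^1\times B^3\times I$, attached along the neighborhoods of the two circles, so as to obtain a cobordism from $P$ to $N'$. Cut the circle factor of this connecting piece into two arcs, choosing the first to contain the base point. The first arc forms the boundary connected sum of $P\times I$ and $S^1\times B^4$, and the second gives a 2-handle. So the cobordism consists of a 1-handle and a 2-handle. The level set between them is $P\#(S^1\times S^3)$, with fundamental group $\pi_1(Y)*\langle x\rangle$. Let $\varepsilon$ be the attaching circle of the 2-handle.

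In this level set, choose a circle $\eta$ which represents $xg$ and meets the belt sphere of the 1-handle transversely once. By general position $\eta$ misses $\varepsilon$, so it also lies in $N'$. There it is homotopic, hence isotopic, to $\gamma'$. Thus $N'_{\gamma'}$ is the upper boundary of $P\times I$ with one 1-handle and two 2-handles attached, along $\eta$ and $\varepsilon$. The 2-handle on $\eta$ cancels the 1-handle, whatever its framing. A single 2-handle remains, and we take $\delta$ to be its attaching circle.
\end{proof}

\section{Main results}\label{sec:main}

We start with a simpler family, to which the general case will be reduced. For a knot $J\subset S^3$ with exterior $E_J$ and meridian $m$, let $P_J$ be the result of filling $E_J\times S^1$ along $2m+h$.

\begin{proposition}\label{prop:twist}
Let $J$ be a two-bridge knot or the unknot. Surgery on any framed circle generating $H_1(P_J)$ gives $S^4$.
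\end{proposition}

\begin{proof}
Let $M_J$ be the double branched cover of $J$, with covering involution $\tau$. The mapping torus of $\tau$ is the quotient of $M_J\times S^1$ by $(y,\theta)\mapsto(\tau y,\theta+\frac12)$, and it has a circle action with orbit space $S^3$. Over $E_J$ this is a principal bundle, which is trivial since $H^2(E_J)=0$. The part over $\nu(J)$ is a copy of $T^2\times D^2$ whose meridian projects to $2m$. This meridian is therefore $2m+eh$ with $e$ odd. Changing the trivialization by a map $E_J\to S^1$, we may arrange that $e=1$. So $P_J$ is the mapping torus of $\tau$.

Let $t\subset P_J$ be the section through a fixed point of $\tau$. By Zeeman's theorem \cite{Zee65}, its exterior is the exterior of the 2-twist spin of $J$. The two surgeries on $t$ thus give $S^4$ and the Gluck twist of that knot. Gluck twists of twist spun knots are standard \cite{Gor76,Pao78}, so both surgeries give $S^4$.

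Now $\pi_1(M_J)$ is cyclic of odd order, and $\tau$ acts on it by inversion. In $\pi_1(P_J)=\pi_1(M_J)\rtimes\langle t\rangle$ we have $utu^{-1}=u^2t$ for all $u\in\pi_1(M_J)$, and every element of $\pi_1(M_J)$ is a square. Hence every circle generating $H_1(P_J)$ is homotopic, and so isotopic, to $t^{\pm1}$.
\end{proof}

\begin{theorem}\label{thm:standard}
Let $L$ be an oriented two-bridge link, and let $p+q\lambda$ be odd. Surgery on the preferred circle of $N(L;p,q)$, with either framing, gives a manifold diffeomorphic to $S^4$.
\end{theorem}

\begin{proof}
Write $N=N(L;p,q)$. By Lemma \ref{lem:framing}, it suffices to treat the disk framing, for all orientations of $L$.

\medskip
\textbf{Step 1.} Let $E'$ be the result of 0-surgery on $\gamma_0\subset E$, with dual knot $\gamma_0'$, and put
\[
N'=(E'\times S^1)\cup T_1\cup T_2.
\]
By Lemma \ref{lem:exchange}, $N_\gamma\cong N'_{\gamma'}$, where $\gamma'=\gamma_0'\times\pt$.

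The twice punctured disk $D\cap E$ is capped off by a meridian disk of the surgery torus. This gives a properly embedded annulus $A\subset E'$, which meets $\gamma_0'$ transversely once. Since $K_1$ and $K_2$ cross $D$ in opposite directions, $A$ is a homotopy from $m_1$ to $m_2$, as oriented curves.

\medskip
\textbf{Step 2.} We claim that cutting $E'$ along $A$ gives the exterior $E_J$ of a two-bridge or trivial knot $J$, and that the two copies of $A$ are meridional annuli in $\partial E_J$.

Perform the 0-surgery in $S^3$, and cut the result along the sphere obtained by capping off $D$. This gives the ball $B^*$ with a 3-dimensional 2-handle attached along $\gamma_0$, and what remains of the link is $L\cap B^*$. Embed this manifold in $S^3$ by taking the 2-handle to be $D^2\times[-\frac12,\frac12]\subset B$. Its complement consists of two balls $B_+$ and $B_-$, and each $\partial B_\pm$ contains one endpoint of each arc of $L\cap B^*$. Join these two endpoints by an unknotted arc in $B_\pm$. The result is a knot $J$ which meets both $B$ and $B^*$ in trivial 2-string tangles. Each $B_\pm$ is a regular neighborhood of an arc of $J$, and the claim follows.

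The rest of $\partial E_J$ consists of two more meridional annuli $A_1$ and $A_2$, where $A_i$ is $\partial\nu(K_i)$ cut along $m_i$.

\medskip
\textbf{Step 3.} We decompose $N'$ as in Lemma \ref{lem:cancel}. The filling class $2m_1+h$ lies in the torus $m_1\times S^1$. So we may write $T_1=V_1\times S^1$, where $V_1$ is a solid torus bounded by $m_1\times S^1$ with meridian $2m_1+h$, and the last factor runs along $K_1$. Then
\[
V=(A\times S^1)\cup(V_1\times\pt)
\]
is a solid torus, properly embedded in the exterior of $T_2$. Its boundary is $m_2\times S^1$, and its meridian is $\beta=2m_2+h$. Let $R$ be the union of $T_2$ with a bicollar $V\times I$, and let $Y$ be the closure of $N'-R$.

By Step 2, $Y$ is $E_J\times S^1$ with $V_1\times I$ attached along $A_1\times S^1$. Attaching a second copy of $V_1\times I$, over the rest of $\partial E_J$, completes the filling along $2m+h$ and produces $P_J$. Since $V_1\times I\cong S^1\times B^3$, we see that $Y$ is the exterior of a circle in $P_J$.

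Similarly, write $\partial T_2=\partial V\times S^1$, where the last factor is the longitude $x$. Attaching a second copy of $V\times I$ to $R$ produces $T_2\cup(V\times S^1)$. This is the union of two copies of $T^2\times D^2$, with meridians $\kappa$ and $\beta$. By \eqref{eq:kappa}, $(\kappa,\beta,x)$ is a basis for $H_1(\partial T_2)$. The union is therefore $S^3\times S^1$, with fundamental group generated by $x$. So $R$ is the exterior of a circle in $S^1\times S^3$, and $x$ generates $\pi_1(R)$.

\medskip
\textbf{Step 4.} Represent $x$ by a loop in $\partial\nu(K_2)\times\pt$ which crosses $A$ once. Take the base point on this loop, away from the bicollar, so that it lies in $Y\cap R$. The knot $\gamma_0'$ also crosses $A$ once. After reversing it if necessary, it crosses in the same direction as $x$. Since $A$ is connected, we can homotope $\gamma_0'$ to agree with $x$ near $A$, without creating further crossings. It follows that $\gamma'$ represents a conjugate of $xg$, where $g$ is a loop in $E_J\times\pt\subset Y$.

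\medskip
\textbf{Step 5.} Lemma \ref{lem:cancel} now gives
\[
N_\gamma\cong N'_{\gamma'}\cong(P_J)_\delta
\]
for some framed circle $\delta\subset P_J$. By Lemma \ref{lem:homology} we have $H_1(N_\gamma)=0$, so $\delta$ generates $H_1(P_J)$. By Proposition \ref{prop:twist}, $N_\gamma\cong S^4$.
\end{proof}

It remains to choose the link. We use the standard presentation of two-bridge link groups \cite[Chapter 12]{BZ03}. For the link with Schubert normal form $(c,e)$, where $c$ is even and $e$ is odd, put $\epsilon_i=(-1)^{\lfloor ie/c\rfloor}$. Then
\begin{equation}\label{eq:twobridge}
\pi_1(E)=\langle a,b\mid bw=wb\rangle,\qquad w=a^{\epsilon_1}b^{\epsilon_2}a^{\epsilon_3}\cdots b^{\epsilon_{c-2}}a^{\epsilon_{c-1}}.
\end{equation}
Here $a$ and $b$ are meridians of $K_1$ and $K_2$, and $w$ is a longitude of $K_2$ for some framing. We orient the link so that $a$ and $b$ are positive.

\begin{theorem}\label{thm:main}
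For every odd $n\geq1$, there is a smooth fibered 2-knot in the standard 4-sphere whose group has commutator subgroup $Q_8\times\Z/n$. Its closed fiber is the prism manifold $S^3/(Q_8\times\Z/n)$.
\end{theorem}

\begin{proof}
Choose $q\in\Z$ with $|4q-3|=n$. Let $L$ be the Whitehead link, for which $(c,e)=(8,3)$. Then
\[
w=aba^{-1}b^{-1}a^{-1}ba,\qquad\lambda=0,\qquad\ell^{\pm1}=wb^{-1}.
\]
Put $N_n=N(L;3,\pm q)$, with the same sign as in the last equation. Here $r=1$, so
\[
G=\pi_1(N_n)=\bigl\langle a,b,h\ \big|\ h\text{ central},\ bw=wb,\ a^2h=1,\ b^3(wb^{-1})^qh=1\bigr\rangle.
\]
By Theorem \ref{thm:standard}, the belt sphere $S_\gamma$ is a smooth 2-knot in $S^4$ with group $G$. By Lemmas \ref{lem:fiber} and \ref{lem:homology} it is fibered, and its closed fiber has fundamental group $G'$, the commutator subgroup. We now compute $G'$.

Since $a^2$ is central, $aba^{-1}=a^{-1}ba$. Call this element $b_*$, and set
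\[
u=b_*b^{-1},\qquad f=u^2,\qquad u_i=b^iub^{-i}.
\]
Then $w=b_*b^{-1}b_*=fb$, so the relation $bw=wb$ says that $b$ commutes with $f$. We also have $aua^{-1}=u^{-1}$, and so $afa^{-1}=f^{-1}$. The last relation of $G$ and its conjugate by $a$ read
\[
b^3=f^{-q}h^{-1},\qquad b_*^3=f^{q}h^{-1}.
\]
The first of these shows that $u_{i+3}=u_i$. Since $b_*^3=(ub)^3=u_0u_1u_2b^3$, we obtain
\begin{equation}\label{eq:prism}
u_0^2=u_1^2=u_2^2=f,\qquad u_0u_1u_2=f^{2q}.
\end{equation}

The subgroup $U=\langle u_0,u_1,u_2\rangle$ is normalized by $b$, and therefore by $b_*=ub$. It is also normalized by $a$, because $au_ia^{-1}=b_*^iu^{-1}b_*^{-i}$ and $a^2$ is central. So $U$ is the normal closure of the commutator $u=aba^{-1}b^{-1}$. As $a$ and $b$ generate $G$, this shows that $U=G'$.

By \eqref{eq:prism}, $f$ is central in $U$, and $U/\langle f\rangle$ is a quotient of $\Z/2\times\Z/2$. Hence $z=[u_0,u_1]$ is central in $U$, and $z^2=[u_0^2,u_1]=1$. Squaring the equation $u_0u_1=f^{2q}u_2^{-1}$ gives $f^2z=f^{4q-1}$. Thus $z=f^{4q-3}$ and $f^{2n}=1$, so that $|U|\leq8n$.

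For the lower bound, we map $G$ to the product of the unit quaternions and the dihedral group $\langle\rho,\sigma\mid\rho^2=\sigma^n=(\rho\sigma)^2=1\rangle$. The quaternion $\omega=(-1)^q(1+\mathbf i+\mathbf j+\mathbf k)/2$ satisfies $\omega^3=(-1)^{q+1}$, and conjugation by $\omega$ sends $\mathbf i\mapsto\mathbf j\mapsto\mathbf k\mapsto\mathbf i$. Define
\[
a\mapsto(\mathbf i,\rho),\qquad b\mapsto(\omega,\sigma),\qquad h\mapsto(-1,1).
\]
Then $h$ has central image and $a^2h\mapsto1$. Moreover $u\mapsto(-\mathbf k,\sigma^{-2})$ and $f\mapsto(-1,\sigma^{-4})$. The image of $f$ commutes with that of $b$, and $b^3f^qh\mapsto(1,\sigma^{3-4q})=1$. So this defines a homomorphism on $G$. The image of $U$ lies in $Q_8\times\langle\sigma\rangle$ and projects onto both factors. The factors have coprime orders, so the image is the whole product. Therefore $G'\cong Q_8\times\Z/n$.

Finally, a closed 3-manifold with finite fundamental group is spherical, by Perelman's theorem \cite{MT07}. A spherical 3-manifold with noncyclic fundamental group is determined by that group (see \cite{McC02}). This identifies the closed fiber.
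\end{proof}

\begin{remark}\label{rem:invert}
In the proof above, the factor $\Z/n$ is generated by $f^2$, which is inverted by $a$ and fixed by $b$. Since $ab^{-1}$ generates $H_1(N_n)$, the monodromy of $N_n$ acts on $\Z/n$ by inversion.
\end{remark}

\section{Applications and questions}\label{sec:app}

We first combine Theorem \ref{thm:main} with the classification of 2-knot groups having finite commutator subgroup. In the next statement, and in Corollary \ref{cor:flat}, a 2-knot group means the group of any locally flat 2-knot in $S^4$.

\begin{corollary}\label{cor:finite}
Every 2-knot group with finite commutator subgroup is the group of a smooth fibered 2-knot in the standard 4-sphere.
\end{corollary}

\begin{proof}
Let $\pi$ be such a group. Hillman's theorem (\cite{Hil77}; see \cite[Chapter 15]{Hil02}) states that $\pi'\cong\Gamma\times\Z/n$, where $n$ is odd and prime to $|\Gamma|$, and $\Gamma$ is trivial, $Q_8$, a generalized binary tetrahedral group, or the binary icosahedral group. Moreover, $\pi$ is determined up to isomorphism by $\pi'$. If $\Gamma\neq Q_8$, then $\pi$ is the group of a twist spun knot \cite{Yos80}, which is smooth and fibered. If $\Gamma=Q_8$, then $\pi$ is the group of the knot in Theorem \ref{thm:main}.
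\end{proof}

Next we show that there is no loss in using the particular manifold $N_n$ and the particular circle $\gamma$.

\begin{theorem}\label{thm:all}
Suppose that a smooth homotopy 4-sphere $\Sigma$ contains a fibered 2-knot whose closed fiber has fundamental group $Q_8\times\Z/n$, with $n$ odd. Then $\Sigma$ is diffeomorphic to $S^4$.
\end{theorem}

\begin{proof}
As before, the closed fiber is $M=S^3/U$, where $U=Q_8\times\Z/n$. Surgery on the knot produces the mapping torus of a diffeomorphism $\varphi$ of $M$, and $\Sigma$ is recovered by surgery on a circle $\delta$ generating its first homology, which is $\Z$. In particular, $\varphi_*-1$ is invertible on $H_1(M)=(\Z/2)^2\oplus\Z/n$. The same holds for the monodromy $\psi$ of $N_n$. Both maps therefore act on $(\Z/2)^2$ with order 3.

The mapping class group of $M$ is $S_3$ if $n=1$, and $S_3\times\Z/2$ if $n>1$ \cite{McC02}. If $n=1$, then $\varphi$ and $\psi$ both have order 3 in this group, and are conjugate. If $n>1$, the elements of order divisible by 3 form two conjugacy classes, of orders 3 and 6. By Remark \ref{rem:invert}, $\psi$ has order 6. The class of order 3 is then represented by $\psi^2$, which acts trivially on $\Z/n$ and so cannot be conjugate to $\varphi$. In either case, $\varphi$ is conjugate to $\psi$ up to isotopy. So we may identify the mapping torus with $N_n$, and orient $\delta$ so that it represents an element of the coset $\gamma U$.

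Conjugation by $\gamma$ fixes no nontrivial element of $U/Z(U)=(\Z/2)^2$. The map $v\mapsto\gamma^{-1}v^{-1}\gamma v$ is thus onto modulo the center $Z(U)$. It follows that $\delta$ is conjugate to $\gamma\zeta$ for some $\zeta\in Z(U)$.

Regard $U$ as a subgroup of $\mathrm U(2)$, with $Q_8\subset\mathrm{SU}(2)$ and $\Z/n$ consisting of scalars. Then $Z(U)$ is the group of $2n$-th roots of unity. Scalar multiplication induces an action of the circle $\mathrm U(1)/Z(U)$ on $M$, whose orbits represent a generator $\zeta_0$ of $Z(U)$. On a neighborhood $M\times[0,1]\subset N_n$ of a fiber, consider the map $(y,s)\mapsto(s\cdot y,s)$. It extends by the identity to a diffeomorphism of $N_n$. Its $j$-th power inserts $j$ orbits into a section, and so takes $\gamma$ to a circle representing $\gamma\zeta_0^{\pm j}$.

Some diffeomorphism of $N_n$ therefore takes $\gamma$ to $\delta$. Hence $\Sigma$ is the result of surgery on $\gamma$ with one of its two framings, and Theorem \ref{thm:standard} applies.
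\end{proof}

In particular, the Gluck twist of each knot in Theorem \ref{thm:main} is standard. This does not mean that the twist preserves the knot: for $n=7$, Jab\l onowski \cite{Jab26} shows that the two Gluck twins are inequivalent.

For our last application, recall that the Hantzsche--Wendt manifold is the closed orientable flat 3-manifold with finite first homology. It is the 3-fold cyclic branched cover of the figure eight knot \cite{Zim90}. Exactly two 2-knot groups have its fundamental group as their commutator subgroup. One is the group $G(+)$ of the 3-twist spun figure eight knot, and the other is denoted $G(-)$. These are the only virtually abelian 2-knot groups with infinite commutator subgroup \cite[Chapters 15 and 16]{Hil02}.

\begin{corollary}\label{cor:flat}
The group $G(-)$, and hence every virtually abelian 2-knot group, is the group of a smooth fibered 2-knot in the standard 4-sphere.
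\end{corollary}

\begin{proof}
Let $L$ be the two-bridge link with $(c,e)=(10,3)$, and let $N=N(L;3,0)$ and $G=\pi_1(N)$. By Theorem \ref{thm:standard} and Lemma \ref{lem:fiber}, $G$ is the group of a smooth fibered knot in $S^4$. Let $M$ be the closed fiber.

The central element $h$ has infinite order in $H_1(N)$, so $G'$ is isomorphic to the commutator subgroup of
\[
\Omega=G/\langle h\rangle=\langle a,b\mid bw=wb,\ a^2=b^3=1\rangle,\qquad w=abab^{-1}a^{-1}b^{-1}aba.
\]
Put $b_*=aba$ and $v=b_*b^{-1}b_*^{-1}b$. Then $w=va$ in $\Omega$, and the first relation becomes $bv=vb_*$. This is the two-bridge relation of the figure eight knot. Interchanging $b$ and $b_*$ turns its relator into a cyclic permutation of its inverse. So the subgroup of index 2 in $\Omega$ is
\[
\langle b,b_*\mid bv=vb_*,\ b^3=1\rangle,
\]
the figure eight knot group modulo the cube of a meridian. The group $\Omega'$ is the kernel of the map from this subgroup to $\Z/3$. Thus $\pi_1(M)\cong\Omega'$ is the fundamental group of the 3-fold cyclic branched cover, that is, the Hantzsche--Wendt group.

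The monodromy generates the subgroup $\Z/6\subset S^1$. This subgroup acts effectively on $M$, since the circle action is free on $E\times S^1$. The manifold $M$ is aspherical and $\pi_1(M)$ has trivial center. By Borel's theorem \cite{CR72}, a finite group acting effectively on such a manifold injects into the outer automorphism group of $\pi_1(M)$. So a generator of $G/G'$ acts on $G'$ with outer order 6. For $G(+)$ the outer order divides 3, and therefore $G\cong G(-)$. The second assertion follows from Corollary \ref{cor:finite}.
\end{proof}

Corollary \ref{cor:finite} is a statement about groups, and one group may belong to several fibered knots. For fibers of tetrahedral or icosahedral type, the mapping torus contains circles which normally generate its fundamental group but are not meridians of the twist spun knot (see \cite{PS87}). Our results do not cover the homotopy spheres obtained from these circles.

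\begin{question}
Is every homotopy 4-sphere that contains a fibered 2-knot with finite commutator subgroup diffeomorphic to $S^4$?
\end{question}

\begin{thebibliography}{McC02}

\bibitem[Asi75]{Asi75} D. Asimov, \emph{Round handles and non-singular Morse--Smale flows}, Ann. of Math. (2) \textbf{102} (1975), 41--54.

\bibitem[BS13]{BS13} R. \.I. Baykur and N. Sunukjian, \emph{Round handles, logarithmic transforms and smooth 4-manifolds}, J. Topol. \textbf{6} (2013), 49--63.

\bibitem[BZ03]{BZ03} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem[CR72]{CR72} P. E. Conner and F. Raymond, \emph{Manifolds with few periodic homeomorphisms}, Lecture Notes in Math. \textbf{299}, Springer, 1972, 1--75.

\bibitem[CS76]{CS76} S. E. Cappell and J. L. Shaneson, \emph{There exist inequivalent knots with the same complement}, Ann. of Math. (2) \textbf{103} (1976), 349--353.

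\bibitem[Fre82]{Fre82} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[Glu62]{Glu62} H. Gluck, \emph{The embedding of two-spheres in the four-sphere}, Trans. Amer. Math. Soc. \textbf{104} (1962), 308--333.

\bibitem[GNS]{GNS} D. Gabai, P. Naylor and H. Schwartz, \emph{Doubles of Gluck twists: a five-dimensional approach}, arXiv:2307.06388.

\bibitem[Gor76]{Gor76} C. McA. Gordon, \emph{Knots in the 4-sphere}, Comment. Math. Helv. \textbf{51} (1976), 585--596.

\bibitem[Hil77]{Hil77} J. A. Hillman, \emph{High dimensional knot groups which are not two-knot groups}, Bull. Austral. Math. Soc. \textbf{16} (1977), 449--462.

\bibitem[Hil02]{Hil02} J. A. Hillman, \emph{Four-manifolds, geometries and knots}, Geom. Topol. Monogr. \textbf{5}, 2002.

\bibitem[Jab26]{Jab26} M. Jab\l onowski, \emph{Fibred realizations of the prism quandle $P_7$ in the standard four-sphere}, arXiv:2609.29839.

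\bibitem[Kan88]{Kan88} T. Kanenobu, \emph{Deforming twist spun 2-bridge knots of genus one}, Proc. Japan Acad. Ser. A \textbf{64} (1988), 98--101.

\bibitem[LP72]{LP72} F. Laudenbach and V. Po\'enaru, \emph{A note on 4-dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem[McC02]{McC02} D. McCullough, \emph{Isometries of elliptic 3-manifolds}, J. London Math. Soc. (2) \textbf{65} (2002), 167--182.

\bibitem[MT07]{MT07} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. \textbf{3}, Amer. Math. Soc., 2007.

\bibitem[Pao78]{Pao78} P. S. Pao, \emph{Nonlinear circle actions on the 4-sphere and twisting spun knots}, Topology \textbf{17} (1978), 291--296.

\bibitem[Plo84]{Plo84} S. P. Plotnick, \emph{Fibered knots in $S^4$: twisting, spinning, rolling, surgery, and branching}, Contemp. Math. \textbf{35} (1984), 437--459.

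\bibitem[PS87]{PS87} S. P. Plotnick and A. I. Suciu, \emph{Fibered knots and spherical space forms}, J. London Math. Soc. (2) \textbf{35} (1987), 514--526.

\bibitem[Ter89]{Ter89} M. Teragaito, \emph{Fibered 2-knots and lens spaces}, Osaka J. Math. \textbf{26} (1989), 57--63.

\bibitem[Ter90]{Ter90} M. Teragaito, \emph{Twisting symmetry-spins of pretzel knots}, Proc. Japan Acad. Ser. A \textbf{66} (1990), 179--183.

\bibitem[Yos80]{Yos80} K. Yoshikawa, \emph{On 2-knot groups with the finite commutator subgroup}, Math. Sem. Notes Kobe Univ. \textbf{8} (1980), 321--330.

\bibitem[Zee65]{Zee65} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\bibitem[Zim90]{Zim90} B. Zimmermann, \emph{On the Hantzsche--Wendt manifold}, Monatsh. Math. \textbf{110} (1990), 321--327.

\end{thebibliography}

\end{document}
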